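\documentclass[reqno,a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rk}{\mathscr{K}}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The essential spectrum on metric spaces]
{On Georgescu's description of the essential spectrum\\
of elliptic operators on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

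\begin{abstract}
We give a short proof of Georgescu's theorem that, on a metric measure space with Property A, the localizations at infinity of an operator in the elliptic algebra determine it modulo compact operators. The proof rests on Fubini's theorem and the Cauchy--Schwarz inequality. It uses no discretization of the space, and so it needs no uniform lower bound on the volume of balls.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper is about recovering the essential spectrum of an operator from its behavior at infinity. The model is a Schr\"odinger operator on $\R^d$. Under mild conditions its essential spectrum is the closure of the union of the spectra of the limits of its translates, see \cite{GI,LaS}.

Georgescu \cite{Geo} found a version of this statement for a metric measure space $X$, where there are no translations. He associates to $X$ a $C^*$-algebra $\re$ of operators on $L^2(X)$, and to each ultrafilter $\vk$ at infinity an ideal $\re_{(\vk)}$ of operators which vanish near $\vk$. The limits of translates of $T$ are replaced by the images of $T$ in the quotients $\re/\re_{(\vk)}$. His main result \cite[Theorem 2.5]{Geo} says that only the compact operators belong to all these ideals, provided that $X$ has Yu's Property A and that the volumes of its balls obey uniform upper and lower bounds. The formula for the essential spectrum follows.

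\subsection{}
The proof in \cite{Geo} goes through the ghosts, the operators $T\in\re$ such that $\|1_BT\|\to0$ when a ball $B$ of fixed radius moves to infinity. The difficulty is that the integral operators which approximate a ghost need not be ghosts. Following \cite{CW}, a Schur multiplier is therefore constructed on all bounded operators, and it is shown to produce controlled operators and to preserve local compactness and the ghost condition \cite[Lemmas 3.9--3.11]{Geo}. The resulting approximants are proved to be compact by covering $X$ with a net of balls and counting overlaps \cite[Lemmas 3.5, 3.6, 3.8]{Geo}. The counting requires the lower volume bound.

We replace both steps by the inequality
\begin{equation}\label{eq:intro}
\|1_FT\|\leq\eps+\sup_{z\in X}\|1_{F\cap B_z(s)}T\|,
\end{equation}
in which the radius $s$ depends on $T$ and $\eps$ but not on the set $F$. This assertion passes to norm limits, so it is enough to check it for an integral operator, where it comes from an interchange of integrals. If $T$ is not compact, \eqref{eq:intro} gives balls escaping to infinity on which $T$ is not small, and $T$ lies outside $\re_{(\vk)}$ for any ultrafilter $\vk$ which follows their centers. This is the whole argument. It involves no multiplier on general operators, no net and no counting, and the lower volume bound drops out of the hypotheses.

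\subsection{}
Inequalities of this kind have a history. They express the operator norm localization property of Chen, Tessera, Wang and Yu \cite{CTWY}. For discrete spaces of bounded geometry, this property was derived from Property A in \cite{BNSWW} and by Sako \cite{Sa}. The first half of Sako's proof of \cite[Theorem 4.1]{Sa} is the closest earlier argument. It factors a Schur multiplier through the compressions to balls, by means of a completely positive map due to Roe \cite[Proposition 11.41]{Ro}. Our identity \eqref{eq:fubini} is the integral form of that factorization, and is also a relative of the IMS localization formula. We do not claim the idea as new. A version of \eqref{eq:intro} uniform in $F$ appears, for $\mathbb{Z}^N$, in \cite[Proposition 3.4]{HaLS}.

The known ways of carrying such estimates to general non-discrete spaces cut the space into cells. One may combine coarse invariance \cite[Proposition 2.4]{CTWY} with operator valued matrices \cite[Proposition 3.1]{Sa}. One may also, with Hagger and Seifert \cite[Sections 2, 3]{HS}, use a covering lemma, countable partitions of unity and commutator estimates. Both routes require bounded geometry. Our observation is that none of this is needed for Georgescu's theorem. The map in the definition of Property A, read in its second variable, is already a partition of unity indexed by the measure space $X$ itself. With it the general case is as short as the discrete one.

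The results are stated in Section \ref{s:main}. The proof of the main theorem consists of Proposition \ref{pr:loc} and the three paragraphs which end Section \ref{s:ide}. Lemmas \ref{lm:alg} and \ref{lm:ideal} are routine facts about the objects in the statement. They are also in \cite{Geo}, and we prove them so that nothing is taken from there but the definitions. Section \ref{s:comp} contains two complements which the main proof does not use.

\section{Main results}\label{s:main}

Throughout, $(X,d)$ is a non-compact metric space whose closed balls $B_x(r)$ are compact, and $\mu$ is a Borel measure on $X$ such that
\begin{equation}\label{eq:vol}
\mu(B_x(r))>0 \quad\text{and}\quad V(r):=\sup_{y\in X}\mu(B_y(r))<\infty
\qquad (x\in X,\ r>0).
\end{equation}
We write $\mathrm{d}x$ for $\mathrm{d}\mu(x)$, and $1_F$ for multiplication by the characteristic function of a measurable set $F$ in $L^2(X)$. Scalar products are linear in the second variable. The compact operators form the ideal $\rk$, and $\|T\|_\ess$ and $\Sp_\ess(T)$ are the norm and the spectrum of $T$ modulo $\rk$. Ideals are closed and two-sided. The following notions are those of \cite{Geo}.

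\begin{definition}\label{df:A}
The space $X$ has \emph{Property A} if, given $\eta,r>0$, one can find $s>0$ and a Borel map $\phi$ from $X$ to the unit sphere of $L^2(X)$ such that each $\phi(x)$ is supported in $B_x(s)$ and $\|\phi(x)-\phi(y)\|<\eta$ whenever $d(x,y)<r$.
\end{definition}

A kernel $k:X^2\to\C$ has \emph{range at most $r$} if $k(x,y)=0$ for $d(x,y)>r$, and is \emph{controlled} if this holds for some $r$. Put $(Op(k)f)(x)=\int k(x,y)f(y)\dd y$. The \emph{elliptic algebra} $\re=\re(X)$ is the norm closure of the set of $Op(k)$ with $k$ bounded, uniformly continuous and controlled.

For $F\subset X$ let $F^{(r)}=\{x\mid d(x,X\setminus F)>r\}$. This is an open set, and
\begin{equation}\label{eq:ball}
x\in F^{(r)}\ \Rightarrow\ B_x(r)\subset F.
\end{equation}
A filter is \emph{coarse} if it is stable under all the maps $F\mapsto F^{(r)}$. Let $\delta(X)$ be the set of ultrafilters on $X$ which contain the complement of every bounded set. For $\vk\in\delta(X)$, let $\co(\vk)$ be the largest coarse filter included in $\vk$, and put
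\[
p_\vk(T)=\inf\{\|1_FT\| \mid F\in\co(\vk)\text{ measurable}\},
\qquad
\re_{(\vk)}=\{T\in\re\mid p_\vk(T)=0\}.
\]
This is an ideal of $\re$. The image $\vk.T$ of $T$ in $\re_\vk=\re/\re_{(\vk)}$ is the \emph{localization of $T$ at $\vk$}. Since $\re$ may have no unit, we compute $\Sp(\vk.T)$ in $(\re+\C1)/\re_{(\vk)}$. This convention affects only the point $0$.

\begin{theorem}\label{th:main}
If $X$ has Property A, then $\bigcap_{\vk\in\delta(X)}\re_{(\vk)}=\rk$. Thus $T\mapsto(\vk.T)_\vk$ induces an embedding
\begin{equation}\label{eq:emb}
\re/\rk\hookrightarrow\textstyle\prod_{\vk\in\delta(X)}\re_\vk,
\end{equation}
and every normal $T\in\re$ satisfies
\begin{equation}\label{eq:ess}
\Sp_\ess(T)=\overline{\textstyle\bigcup_{\vk\in\delta(X)}\Sp(\vk.T)}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Geo} this is proved for spaces of class A, which satisfy the further condition $\inf_x\mu(B_x(1/2))>0$. That condition does not follow from the others. It fails for $X=\R$ with the density $w(x)=\min(1,e^x)$, where Property A is given by $\phi(x)=(2sw)^{-1/2}1_{[x-s,x+s]}$ with $s$ large.
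\end{remark}

By iterating \eqref{eq:intro} one sees that normality and the closure can both be omitted.

\begin{theorem}\label{th:sharp}
If $X$ has Property A, then for every $T\in\re$
\[
\|T\|_\ess=\max_{\vk\in\delta(X)}\|\vk.T\|
\quad\text{and}\quad
\Sp_\ess(T)=\textstyle\bigcup_{\vk\in\delta(X)}\Sp(\vk.T).
\]
\end{theorem}

\section{The elliptic $C^*$-algebra}\label{s:ell}

Let $k$ be a bounded Borel kernel of range at most $r$, and let $f,g$ be unit vectors. Integrating $2|g(x)f(y)|\leq|g(x)|^2+|f(y)|^2$ over the set $d(x,y)\leq r$ gives the Schur bound
\begin{equation}\label{eq:schur}
\iint|g(x)k(x,y)f(y)|\dd x\dd y\leq V(r)\sup|k|,
\quad\text{hence}\quad \|Op(k)\|\leq V(r)\sup|k|.
\end{equation}
We fix a point $o\in X$ and write $E_n=X\setminus B_o(n)$.

\begin{lemma}\label{lm:alg}
$\re$ is a $C^*$-algebra containing $\rk$, and $\|1_{E_n}T\|\geq\|T\|_\ess$ for all $T\in\re$ and all $n$.
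\end{lemma}

\begin{proof}
The kernels which define $\re$ form a vector space stable under adjoints. If $k,l$ are two of them, of range at most $r$, then the product kernel $\int k(x,z)l(z,y)\dd z$ is bounded and has range at most $2r$. It changes by at most $V(r)\sup|l|\sup_z|k(x,z)-k(x',z)|$ when $x$ is replaced by $x'$, and similarly in $y$, so it is uniformly continuous. Thus $\re$ is a $C^*$-algebra. It contains the operators with kernel $a(x)b(y)$, for $a,b$ continuous with compact support, hence it contains $\rk$. Finally, $1_{B_o(n)}Op(k)$ is a Hilbert--Schmidt operator. So $T-1_{E_n}T$ is compact for every $T\in\re$.
\end{proof}

Property A enters only through the next statement.

\begin{proposition}\label{pr:loc}
Assume that $X$ has Property A. For each $T\in\re$ and $\eps>0$ there is $s>0$ such that, for every measurable $F\subset X$,
\begin{equation}\label{eq:loc}
\|1_FT\|\leq\eps+\sup_{z\in X}\|1_{F\cap B_z(s)}T\|.
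\end{equation}
\end{proposition}

\begin{proof}
Replacing $T$ by $T'$ changes each side by at most $\|T-T'\|$, whatever $F$ and $s$ are. So we may assume that $T=Op(k)$, with $k$ bounded and of range at most $r$. Choose $\eta>0$ with $\eta V(r)\sup|k|\leq\eps$, and take $s,\phi$ from Definition \ref{df:A} for $\eta$ and $r+1$. Let $S$ be the operator with kernel $k(x,y)\braket{\phi(x)}{\phi(y)}$. Since $|1-\braket{\phi(x)}{\phi(y)}|\leq\|\phi(x)-\phi(y)\|$, the bound \eqref{eq:schur} gives $\|T-S\|\leq\eps$.

Now put $u_z(x)=\phi(x)(z)$. More precisely, since $L^2(K;L^2(X))=L^2(K\times X)$ for compact $K$, there is a Borel function $(x,z)\mapsto u_z(x)$ which represents $\phi(x)$ for almost every $x$. We may set it equal to zero where $d(x,z)>s$, so that $u_z$ vanishes outside $B_z(s)$. For unit vectors $f,g$, Fubini's theorem gives $\int\|u_zf\|^2\dd z=\int\|u_zg\|^2\dd z=1$ and
\begin{equation}\label{eq:fubini}
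\braket{g}{Sf}=\int\braket{u_zg}{Tu_zf}\dd z.
\end{equation}
The triple integral here converges absolutely, by \eqref{eq:schur} and because $\int|u_z(x)u_z(y)|\dd z\leq1$ for almost all $x,y$.

Let $m$ be the supremum in \eqref{eq:loc}. If $g$ vanishes outside $F$, then $u_zg$ vanishes outside $F\cap B_z(s)$. Hence, by the Cauchy--Schwarz inequality,
\[
|\braket{g}{Sf}|\leq m\int\|u_zg\|\,\|u_zf\|\dd z\leq m.
\]
Thus $\|1_FS\|\leq m$, and $\|1_FT\|\leq\eps+m$.
\end{proof}

\section{Coarse filters and ideals of $\re(X)$}\label{s:ide}

We have $F^{(r)}\subset F$ and $(F\cap G)^{(r)}=F^{(r)}\cap G^{(r)}$, and the triangle inequality gives $F^{(r+t)}\subset(F^{(r)})^{(t)}$. So the sets $F$ such that $F^{(r)}\in\vk$ for all $r$ form a coarse filter included in $\vk$, which clearly contains any other. Hence $\co(\vk)$ exists and
\begin{equation}\label{eq:co}
\co(\vk)=\{F\subset X\mid F^{(r)}\in\vk\text{ for all }r>0\}.
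\end{equation}

\begin{lemma}\label{lm:ideal}
For each $\vk\in\delta(X)$, the set $\re_{(\vk)}$ is an ideal of $\re$ which contains $\rk$.
\end{lemma}

\begin{proof}
The function $p_\vk$ is a seminorm with $p_\vk(T)\leq\|T\|$ and $p_\vk(TS)\leq p_\vk(T)\|S\|$. If $S$ has a kernel of range at most $r$, then $1_{F^{(r)}}S=1_{F^{(r)}}S1_F$ by \eqref{eq:ball}. This gives $p_\vk(ST)\leq\|S\|p_\vk(T)$, which extends to all $S\in\re$ by continuity. Finally, $E_n\in\co(\vk)$ and $1_{E_n}\to0$ strongly, so $p_\vk$ vanishes on $\rk$.
\end{proof}

Since ideals are self-adjoint, using $\|T1_F\|$ in place of $\|1_FT\|$ defines the same $\re_{(\vk)}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $T\in\re$ be non-compact, normalized so that $\|T\|_\ess=1$. Take $s$ from Proposition \ref{pr:loc} for $\eps=1/3$. Since $\|1_{E_n}T\|\geq1$, there is for each $n$ a point $z_n$ such that
\[
\|1_{E_n\cap B_{z_n}(s)}T\|>1/2.
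\]
In particular $B_{z_n}(s)$ meets $E_n$, so $z_n\to\infty$.

Let $\vk$ be an ultrafilter containing all the tails $\{z_n\mid n\geq N\}$. Then $\vk\in\delta(X)$. If $F\in\co(\vk)$ is measurable, then $F^{(s)}$ belongs to $\vk$, so it contains some $z_n$. By \eqref{eq:ball} we have $B_{z_n}(s)\subset F$, and therefore $\|1_FT\|>1/2$. Thus $T\notin\re_{(\vk)}$. Together with Lemma \ref{lm:ideal}, this proves $\bigcap_\vk\re_{(\vk)}=\rk$ and \eqref{eq:emb}.

If $T\in\re$ is normal and $h:\C\to\C$ is continuous, we now have
\[
h|_{\Sp_\ess(T)}=0
\ \Leftrightarrow\ h(T)\in\rk
\ \Leftrightarrow\ h(T)\in\re_{(\vk)}\ \ \forall\vk
\ \Leftrightarrow\ h|_{\Sp(\vk.T)}=0\ \ \forall\vk.
\]
A closed subset of $\C$ is determined by the continuous functions which vanish on it, so \eqref{eq:ess} follows.
\end{proof}

\begin{remark}
Unbounded self-adjoint operators are treated in \cite{Geo} as observables affiliated to $\re$, that is, as morphisms $h\mapsto h(H)$ from $C_0(\R)$ to $\re$. The sets $\Sp_\ess(H)$ and $\Sp(\vk.H)$ are the zero sets of the ideals $\{h\mid h(H)\in\rk\}$ and $\{h\mid h(H)\in\re_{(\vk)}\}$. The same chain of equivalences therefore proves \eqref{eq:ess} for $H$.
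\end{remark}

\section{Complements}\label{s:comp}

\subsection{Non-normal operators}
The nested localization used below is the device of Lindner and Seidel \cite{LiS}, see also \cite{HaLS,HS,SW}. These papers prove analogues of Theorem \ref{th:sharp} for limit operators. The passage from attained norms to spectra is a known property of strictly norming families, cf.\ \cite{NP}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The seminorm $p_\vk$ is dominated by the norm and vanishes on $\re_{(\vk)}\supset\rk$, so $p_\vk(T)\leq\|\vk.T\|\leq\|T\|_\ess$. For the first formula it thus suffices to assume $\|T\|_\ess=1$ and to find $\vk$ with $p_\vk(T)\geq1$.

By Proposition \ref{pr:loc}, for each $j\geq1$ there is $s_j$ such that any Borel set $F$ has a Borel subset $F'$ of diameter at most $s_j$ with $\|1_{F'}T\|\geq\|1_FT\|-2^{-j}$. Start from $E_n$ and apply this for $j=n,n-1,\dots,1$. We obtain sets $E_n\supset A_{n,n}\supset\dots\supset A_{n,1}$ with
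\[
\operatorname{diam}A_{n,j}\leq s_j
\quad\text{and}\quad
\|1_{A_{n,j}}T\|>1-2^{1-j}.
\]
In particular $A_{n,1}$ contains a point $z_n$, and $z_n\to\infty$. Let $\vk\in\delta(X)$ contain the tails of this sequence. If $F\in\co(\vk)$ and $j\geq1$, then $F^{(s_j)}$ contains some $z_n$ with $n\geq j$, so $F\supset B_{z_n}(s_j)\supset A_{n,j}$. Hence $p_\vk(T)\geq1$.

The inclusion $\Sp(\vk.T)\subset\Sp_\ess(T)$ holds because $\rk\subset\re_{(\vk)}$. Conversely, let $\lambda\in\Sp_\ess(T)$. If $\lambda=0$ and $1\notin\re$, then $\vk.T$ lies in a proper ideal of $(\re+\C1)/\re_{(\vk)}$, so $\lambda\in\Sp(\vk.T)$ for every $\vk$. In the remaining cases, let $A$ be one of the operators $(T-\lambda)^*(T-\lambda)$ and $(T-\lambda)(T-\lambda)^*$, chosen so that $0\in\Sp_\ess(A)$. Take a continuous $h:[0,\infty)\to[0,1]$ which equals $1$ exactly at $0$, and which vanishes at $|\lambda|^2$ if $\lambda\neq0$. Then $h(A)\in\re$. This is clear if $1\in\re$, and otherwise it follows from $A-|\lambda|^2\in\re$. Since $\|h(A)\|_\ess=1$, the first formula gives $\vk$ with $\|h(\vk.A)\|=1$. Hence $0\in\Sp(\vk.A)$, and so $\lambda\in\Sp(\vk.T)$.
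\end{proof}

\subsection{Expanders}
The introduction of \cite{Geo} asks whether $\bigcap_\vk\re_{(\vk)}=\rk$ remains true in the presence of non-compact ghosts. We show that the ghost projection of Higson, Lafforgue and Skandalis \cite{HLS} belongs to every $\re_{(\vk)}$. So Property A, unlike the lower volume bound, cannot be deleted from Theorem \ref{th:main}.

We use the existence of expanders \cite{HLW}: there are finite connected graphs $X_n$ of uniformly bounded degree, with $|X_n|\to\infty$, whose Laplacians $\Delta_n$ have spectrum in $\{0\}\cup[c,\infty)$ for a fixed $c>0$. Let $X$ be their disjoint union with the counting measure. Keep the graph metric on each $X_n$, and put points of distinct $X_m,X_n$ at distance $a_m+a_n$, where $a_n=n+\operatorname{diam}X_n$. Then \eqref{eq:vol} holds, and $\re$ contains $1$ and $\Delta=\bigoplus_n\Delta_n$. Because of the spectral gap, it also contains the projection $\pi$ onto $\ker\Delta$, the space of $L^2$ functions constant on each $X_n$. This projection has infinite rank, and
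\[
\|1_F\pi\|^2=\nu(F):=\sup_n|F\cap X_n|/|X_n|.
\]

Fix $\vk\in\delta(X)$ and $\eps>0$. For each integer $r\geq1$ choose an integer $m\geq2^{r+1}V(r)/\eps$. The union of the $X_n$ with $n>r$ and $|X_n|\geq m$ has finite complement, and it can be split into $m$ sets with $\nu\leq2/m$. One of these sets, say $G_r$, belongs to $\vk$. Put $F=\bigcup_{r\geq1}\bigcup_{x\in G_r}B_x(r)$. Each of these balls lies in the graph which contains its center, so
\[
\nu(F)\leq\sum_{r\geq1}V(r)\nu(G_r)\leq\eps.
\]
Moreover $F^{(t)}\supset G_r$ for $t<r$, so $F\in\co(\vk)$ by \eqref{eq:co}. Hence $\pi\in\re_{(\vk)}$.

\begin{thebibliography}{BNSWW}

\bibitem[BNSWW]{BNSWW} J.~Brodzki, G.~A.~Niblo, J.~\v{S}pakula, R.~Willett, N.~Wright, {\it Uniform local amenability}, J. Noncommut. Geom. {\bf 7} (2013), 583--603; arXiv:1203.6169.

\bibitem[CTWY]{CTWY} X.~Chen, R.~Tessera, X.~Wang, G.~Yu, {\it Metric sparsification and operator norm localization}, Adv. Math. {\bf 218} (2008), 1496--1511; arXiv:0711.2093.

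\bibitem[CW]{CW} X.~Chen, Q.~Wang, {\it Ideal structure of uniform Roe algebras of coarse spaces}, J. Funct. Anal. {\bf 216} (2004), 191--211.

\bibitem[Geo]{Geo} V.~Georgescu, {\it On the structure of the essential spectrum of elliptic operators on metric spaces}, J. Funct. Anal. {\bf 260} (2011), 1734--1765; arXiv:1003.3454.

\bibitem[GI]{GI} V.~Georgescu, A.~Iftimovici, {\it Localizations at infinity and essential spectrum of quantum Hamiltonians: I. General theory}, Rev. Math. Phys. {\bf 18} (2006), 417--483.

\bibitem[HaLS]{HaLS} R.~Hagger, M.~Lindner, M.~Seidel, {\it Essential pseudospectra and essential norms of band-dominated operators}, J. Math. Anal. Appl. {\bf 437} (2016), 255--291; arXiv:1504.00540.

\bibitem[HS]{HS} R.~Hagger, C.~Seifert, {\it Limit operators techniques on general metric measure spaces of bounded geometry}, J. Math. Anal. Appl. {\bf 489} (2020), 124180; arXiv:1908.01985.

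\bibitem[HLS]{HLS} N.~Higson, V.~Lafforgue, G.~Skandalis, {\it Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. {\bf 12} (2002), 330--354.

\bibitem[HLW]{HLW} S.~Hoory, N.~Linial, A.~Wigderson, {\it Expander graphs and their applications}, Bull. Amer. Math. Soc. {\bf 43} (2006), 439--561.

\bibitem[LaS]{LaS} Y.~Last, B.~Simon, {\it The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. {\bf 98} (2006), 183--220.

\bibitem[LiS]{LiS} M.~Lindner, M.~Seidel, {\it An affirmative answer to a core issue on limit operators}, J. Funct. Anal. {\bf 267} (2014), 901--917; arXiv:1401.1300.

\bibitem[NP]{NP} V.~Nistor, N.~Prudhon, {\it Exhausting families of representations and spectra of pseudodifferential operators}, arXiv:1411.7921.

\bibitem[Ro]{Ro} J.~Roe, {\it Lectures on coarse geometry}, Amer. Math. Soc., 2003.

\bibitem[Sa]{Sa} H.~Sako, {\it Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. {\bf 690} (2014), 207--216; arXiv:1203.5496.

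\bibitem[SW]{SW} J.~\v{S}pakula, R.~Willett, {\it A metric approach to limit operators}, Trans. Amer. Math. Soc. {\bf 369} (2017), 263--308; arXiv:1408.0678.

\end{thebibliography}
\end{document}
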